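\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BP{\mathbb P}
\def\Qb{\overline{\mathbb Q}}
\def\Fb{\overline F}
\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\l{\lambda}
\def\La{\Lambda}
\def\pt{\partial}
\def\ft{\mathfrak t}
\def\be{\mathbf e}
\def\sA{\mathsf A}
\def\sN{\mathsf N}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
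\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Multisum sequences and differential equations of geometric origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper has three aims: (a) we show that a sequence of algebraic numbers is
a multisum of a balanced hypergeometric term exactly when its generating series
comes from geometry, (b) we drop the balance condition, and show that arbitrary
multisums correspond in the same way to exponential Gauss--Manin connections,
and (c) we deduce that all multisums, balanced or not, have asymptotic
expansions with rational exponents. This answers one question of Garoufalidis,
and shows that another is equivalent to the Bombieri--Dwork conjecture for
series with integer coefficients. The main tool is a finite formula that
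recovers the solutions of a differential equation at a regular singular point
from its Taylor series at a generic point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Balanced multisums are the $G$-functions that come from geometry}

This paper has three aims:
\begin{itemize}
\item[(a)] to determine which sequences are multisums of a balanced
hypergeometric term,
\item[(b)] to determine which sequences are multisums of an arbitrary term, and
\item[(c)] to extend the rationality of asymptotic exponents from the first
class to the second.
\end{itemize}
We work with the following definition from \cite{Ga2}.

\begin{definition}
\label{def.term}
A {\em term} in the variables $n$ and $k=(k_1,\dots,k_r)$ is a product
\begin{equation}
\label{eq.term}
\ft_{n,k}=C_0^n\prod_{i=1}^r C_i^{k_i}\prod_{j=1}^J A_j(n,k)!^{\e_j},
\end{equation}
where $C_i\in\Qb^\times$, $\e_j=\pm1$, and the $A_j$ are polynomials of degree
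at most one with integer coefficients. We put $\ft_{n,k}=0$ if some
$A_j(n,k)<0$, and require that finitely many $k\in\BZ^r$ remain for each
$n\in\BN$. The term is {\em balanced} if $\sum_j\e_jA_j=0$. A {\em (balanced)
multisum} is a sequence $a_n=\sum_k\ft_{n,k}$ with $\ft$ a (balanced) term.
\end{definition}

If the $A_j$ are required to be homogeneous, the only effect is to impose
$a_0=1$; see Remark \ref{rem.homog}. We always write $G(z)=\sum a_nz^n$.

Multisums are holonomic, by Wilf and Zeilberger \cite{WZ}. For a balanced
multisum, Garoufalidis proved that $G$ is a $G$-function: it is holonomic, and
the conjugates and common denominators of its coefficients grow at most
exponentially \cite[Thm.2]{Ga2}. He deduced that $(a_n)$ is of Nilsson type,
so that its asymptotic expansion has rational exponents \cite[Thm.1]{Ga2}.
These conditions are necessary. We give one that is also sufficient.

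Let $K$ be a field of characteristic zero, $X$ a smooth variety over $K(z)$,
and $f\in\cO(X)$. We write $H^j(X,f)$ for the hypercohomology of the twisted
de Rham complex $(\Omega^\bullet_{X/K(z)},d+df)$. With its Gauss--Manin
connection, it is a finite-dimensional differential module over $K(z)$.

\begin{definition}
\label{def.geo}
A finite-dimensional differential module over $\Qb(z)$ is {\em geometric} if
each of its composition factors is a subquotient of some $H^j(X,0)$. It is
{\em exponential-geometric} if each of them is a subquotient of some
$H^j(X,f)$. A formal series has one of these properties if the $\Qb(z)$-span of
the series and its derivatives is finite-dimensional and has that property.
\end{definition}

The first notion is Andr\'e's \cite[Ch.II]{An1}. (He takes $X$ proper, which
gives the same class by resolution of singularities and the Gysin sequence.)
Geometric power series are $G$-functions \cite[Intro., Thm.B]{An1}. The converse
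is the {\em Bombieri--Dwork conjecture}. The name of the second notion is
borrowed from \cite{Sa}.

\begin{theorem}
\label{thm.1}
A sequence of algebraic numbers is a balanced multisum if and only if its
generating series is geometric.
\end{theorem}

The ``only if'' part answers \cite[Question 2]{Ga2}. The ``if'' part is the
deeper one. It applies to every power series solution of a Picard--Fuchs
equation with algebraic coefficients, at an ordinary or a singular point. For
example, the $G$-functions that Fres\'an, Lam and Qin obtain from Shimura curves
are not polynomials in algebraic pullbacks of hypergeometric series \cite{FLQ},
but their coefficients are balanced multisums.

\subsection{Multisums without the balance condition}

Zeilberger asked whether all holonomic sequences are multisums; see
\cite[Sec.1.3]{Ga2}. The next theorem says which ones are.

\begin{theorem}
\label{thm.2}
A sequence of algebraic numbers is a multisum if and only if its generating
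series is exponential-geometric.
\end{theorem}

Here $G$ may diverge, and its differential equation may have irregular
singularities. The balance condition can be read off from the sequence.

\begin{theorem}
\label{thm.3}
For a multisum $(a_n)$, the following are equivalent:
\begin{itemize}
\item[(a)] $(a_n)$ is the multisum of some balanced term,
\item[(b)] $G$ is a $G$-function,
\item[(c)] the minimal differential equation of $G$ is Fuchsian.
\end{itemize}
\end{theorem}

An exponentially bounded holonomic sequence of integers has a $G$-function as
its generating series. So Theorems \ref{thm.1} and \ref{thm.3} give the
following.

\begin{corollary}
\label{cor.BD}
The converse of \cite[Thm.2]{Ga2} is equivalent to the Bombieri--Dwork
conjecture. Moreover, every exponentially bounded holonomic sequence of integers
is a multisum, as asked in \cite[Question 1]{Ga2}, if and only if that
conjecture holds for the $G$-functions in $\BZ[[z]]$.
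\end{corollary}

\subsection{All multisums have rational exponents}

Unbalanced multisums need not be of Nilsson type. For instance,
$\sum_k\binom nk/k!$ is asymptotic to a constant times $e^{2\sqrt n}n^{-1/4}$.
However, the exponents remain rational. Recall that a differential equation over
$\Qb(z)$ has, at each point, a basis of formal solutions
$e^{q(1/t)}t^\a\sum_j(\log t)^j\phi_j(t)$, where $t$ is a root of a local
parameter, $q$ is a polynomial and the $\phi_j$ are power series. We call the
numbers $\a$ its {\em formal exponents}.

\begin{theorem}
\label{thm.4}
Let $(a_n)$ be a multisum, balanced or not.
\begin{itemize}
\item[(a)] The formal exponents of the minimal differential equation of $G$ are
rational at every point of $\BP^1$.
\item[(b)] The recursion of least order that $(a_n)$ satisfies for large $n$ has
a basis of formal solutions
\begin{equation}
\label{eq.asymp}
n!^s\,\l^n\,e^{q(n^{1/\rho})}\,n^\a\sum_{j=0}^{b}(\log n)^jf_j(n^{-1/\rho})
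\qquad\text{with }\ s,\a\in\BQ .
\end{equation}
Here $\l\in\Qb^\times$, $\rho$ is a positive integer, $q$ is a polynomial of
degree less than $\rho$, and the $f_j$ are formal power series.
\end{itemize}
\end{theorem}

Every recursion over $\Qb[n]$ has a basis of formal solutions \eqref{eq.asymp}
with $\a\in\Qb$, and these are the asymptotic expansions of a basis of true
solutions \cite{BT,vdPS}. The content of (b) is that $\a\in\BQ$. Thus every
multisum is, for large $n$, a finite linear combination of sequences with
expansions \eqref{eq.asymp}.

The following sequence was shown in \cite[Thm.5]{Ga2} not to be a balanced
multisum.

\begin{corollary}
\label{cor.ex}
The sequence defined by $(2n+1)a_{n+2}-(7n+11)a_{n+1}+(2n+1)a_n=0$, $a_0=0$,
$a_1=1$ is not the multisum of any term.
\end{corollary}

\subsection{Earlier work}

Bostan, Lairez and Salvy \cite{BLS} proved that sums of products of binomial
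coefficients, with no inverses, are exactly the coefficient sequences of
diagonals of rational functions. This is a proper subclass of the balanced
multisums, since it omits $1/(n+1)$. For terms of this kind the ``only if'' part
of Theorem \ref{thm.1} is in \cite{Ga1}. Our proof of that part uses the same
classical method of integral representations \cite{Eg}.

In the other direction, Christol showed that solutions of maximal weight of
Picard--Fuchs equations are diagonals; see \cite{Ch}. The work closest to Theorem
\ref{thm.1} is that of Ayoub \cite{Ay}. By motivic methods, he describes the
algebra of relative periods through termwise integrals of algebraic series over
products of cubes and tori. It seems likely that Theorem \ref{thm.1} can also be
derived from his results. Our proof does not use them, and it extends to the
exponential case. We know of no precedent for Theorem \ref{thm.2}.

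\section{Proofs}

All fields have characteristic zero. Sections \ref{sub.fun}, \ref{sub.mod} and
\ref{sub.frob} are to be read twice: once as written, and once with every term
required to be balanced. The proofs are the same, since all auxiliary terms that
occur in them are balanced.

\subsection{Multisum functions}
\label{sub.fun}

Let $F$ be a field. Consider terms \eqref{eq.term} with $n\in\BZ^d$ and with
constants in $\Fb^\times$, where $C_0^n$ now means a product of $d$ powers. We
require the linear parts $L_j$ of the $A_j$ to satisfy
\begin{equation}
\label{eq.cone}
\{k\in\BR^r \mid L_j(0,k)\ge0 \text{ for all } j\}=\{0\}.
\end{equation}
Then $|k|=O(1+|n|)$ on the support. A term of Definition \ref{def.term} that is
not identically zero satisfies \eqref{eq.cone}. A {\em multisum function over
$F$} is a finite $\Fb$-linear combination of functions
$n\mapsto\sum_k\ft_{n,k}$.

The indicator function of $A\ge0$ is the balanced term $A!/A!$. Hence multisum
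functions are closed under sums, products, integral affine substitutions,
restriction to rational polyhedra, and summation over a variable $m$ in a range
$|m|=O(1+|n|)$. They include $n$, $1/n$ (for $n\geq1$), multinomial
coefficients, and $\binom nm$ for $n\in\BZ$. Matrices are treated entrywise.

\begin{lemma}
\label{lem.single}
A multisum function on $\BZ$ over $\Qb$, restricted to $\BN$, is a multisum in
the sense of Definition \ref{def.term}.
\end{lemma}

\begin{proof}
Given $a_n=\sum_k\ft_{n,k}$, multiply the constant term of each $A_j$ by a new
variable $m$, and call the resulting sum $\tilde a(n,m)$. Then
$\tilde a(n,1)=a_n$, and $\tilde a(0,0)=1$ by \eqref{eq.cone}. Put
$w(n,m)=\sum_{j=0}^n(-1)^j\binom mj$. For $n\geq0$ we have $w(n,0)=1$ and
$w(n,1)=\delta_{n,0}$. So for two multisums and nonzero constants $c,c'$,
$$
ca_n+c'b_n=\sum_{n_1+n_2=n}\ \sum_{m_1+m_2=1}c^{m_1}c'^{\,m_2}\,
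\tilde a(n_1,m_1)\,\tilde b(n_2,m_2)\,w(n_1,m_2)\,w(n_2,m_1),
$$
with all indices nonnegative. The right side is the multisum of one term.
\end{proof}

\begin{remark}
\label{rem.homog}
If all $A_j$ are homogeneous, then $a_0=1$. Conversely, for any multisum
$(a_n)$, the sum
$$
\sum_{0\le l\le i\le j\le n}\ \sum_{0\le m\le j}(-1)^{i+m}\binom ji\binom jm
\tilde a(n,m)
$$
involves only homogeneous forms. It equals $1$ for $n=0$ and $a_n$ for $n\ge1$,
because $\sum_i(i+1)(-1)^i\binom ji=\delta_{j,0}-\delta_{j,1}$.
\end{remark}

Laurent series $f_n\in\Fb((x))$, $n\in\BZ^d$, form a {\em multisum family} if
$[x^m]f_n$ is a multisum function of $(n,m)$ and $\ord f_n\ge-C(1+|n|)$ for some
$C$. When $d=0$ we speak of a {\em multisum series}. Multisum families are closed
under products, under termwise integration of power series, and under sums
$\sum_{j\ge0}f_{n,j}$ with $\ord f_{n,j}\ge j-C(1+|n|)$.

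The next lemma allows us to substitute algebraic series for the constants $C_i$.

\begin{lemma}
\label{lem.subst}
Let $\iota$ be a field homomorphism from $\Fb$ to the field of algebraic Puiseux
series in $x$ over an algebraically closed field $E$. If $a(n)$ is a multisum
function over $F$, then $\iota(a(n))$ is a multisum family over $E$ in
$x^{1/\rho}$, for some $\rho$.
\end{lemma}

\begin{proof}
Only finitely many constants occur in $a$, and $\iota$ fixes the factorials. So
it suffices to show that $(c^k)_{k\in\BZ}$ is a multisum family for every nonzero
algebraic $c\in E((x))$. Write $c=c_0x^v(1+h)$ with $h(0)=0$. Since
$c^k=c_0^kx^{vk}\sum_j\binom kjh^j$, it suffices to treat $(h^j)_{j\ge0}$.

Let $P(x,y)$ be the minimal polynomial of $h$, and $\nu=\ord P_y(x,h)$. Write
$h=p+x^{\nu+1}g$ with $p$ a polynomial and $g(0)=0$. By Taylor's formula,
$P(x,p+x^{\nu+1}y)$ is a nonzero constant times $x^{2\nu+1}(y-x\Phi(x,y))$, where
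$\Phi$ is a polynomial. So $g=x\Phi(x,g)$, and Lagrange inversion gives
$$
g^j=\sum_{i\ge j}\frac ji\,x^i\,[y^{i-j}]\Phi(x,y)^i\qquad(j\ge1).
$$
Now expand $\Phi^i$ and $(p+x^{\nu+1}g)^j$ by the multinomial theorem.
\end{proof}

We will use the lemma for the Laurent expansion of a rational function at a
point, and for the Taylor expansion $c(z)\mapsto c(z+u)$, which maps
$\overline{K(z)}$ to $\overline{K(z)}[[u]]$.

\subsection{Multisums come from geometry}

Both classes of Definition \ref{def.geo} are closed under subquotients,
extensions, and pullback by nonconstant rational functions.

\begin{proposition}
\label{prop.easy}
The generating series of a multisum is exponential-geometric. That of a balanced
multisum is geometric.
\end{proposition}

\begin{proof}
Consider four linear forms $\ell$, each with a polynomial $\varphi$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
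\text{ring}&\ell(g)&\varphi&\ell(g'+\varphi'g)\\ \hline
\Qb[x^{\pm1}]&\Res_0 g\,dx&0&0\\
\Qb[x]&\int_0^1g\,dx&0&g(1)-g(0)\\
\Qb[x^{\pm1}]&\Res_0 g\,e^xdx&x&0\\
\Qb[x]&\int_0^\infty g\,e^{-x}dx&-x&-g(0)
\end{array}
$$
The last two send $x^{-A-1}$ to $1/A!$ and $x^A$ to $A!$. The factorials of a
balanced term can be grouped into factors $\binom{B+D}{B}^{\pm1}$, where $B$ and
$D$ are sums of some of the $A_j$ \cite[Lem.2.1]{Ga2}. These need only the first
two forms:
$$
\binom{B+D}B=\Res_0\frac{(1+x)^{B+D}}{x^{B+1}}dx,\qquad
\binom{B+D}B^{-1}=\sum_{i=0}^{B+D}\int_0^1x^B(1-x)^Ddx .
$$
We treat each such $i$ as a new summation index.

Let $\cA$ be the tensor product of $d$ rings from the table, one for each factor,
and let $\ell$ be the tensor product of their forms. Then $G=\ell(P)$, where
$\ell$ acts on the coefficients of the powers of $z$, and
$$
P=\sum_{(n,k)\in\Pi}C_0^nz^n\prod_iC_i^{k_i}\prod_jh_j^{B_j(n,k)}.
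$$
Here $\Pi$ is the set of lattice points of a rational polyhedron, $h_j\in\cA$,
and the affine forms $B_j$ are nonnegative on $\Pi$. The set $\Pi$ is a finite
disjoint union of translates of free monoids \cite{St}. Their generators have
$n>0$, by \eqref{eq.cone}. Summing geometric series, we get $P\in\cA[z,1/Q]$ for
some $Q\in1+z\cA[z]$.

Let $\cE\subset\Qb((z))$ be the differential submodule of exponential-geometric
series, or of geometric series in the balanced case. We show by induction on $d$
that $\ell(P)\in\cE$ for all $Q\in 1+z\cA[z]$ and $P\in\cA[z,1/Q]$. The case
$d=0$ is clear. Let $X$ be the open subset $Q\ne0$ of
$\Spec(\cA\otimes\Qb(z))$, and $f=\sum_i\varphi_i(x_i)$. Then $\ell$ extends to a
$\Qb(z)$-linear map $\cO(X)\to\Qb((z))$ that commutes with $\pt_z$. By the last
column of the table and the induction hypothesis, it sends
$(\pt_i+\pt_if)\cO(X)$ into $\cE$. So it induces a horizontal map
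$$
H^d(X,f)=\cO(X)\Big/\sum_i(\pt_i+\pt_if)\cO(X)\longrightarrow\Qb((z))/\cE .
$$
Thus the module generated by $\ell(P)$ is an extension of a subquotient of
$H^d(X,f)$ by a submodule of $\cE$. It is finite-dimensional, because some
nonzero operator sends $\ell(P)$ into $\cE$. Hence $\ell(P)\in\cE$.
\end{proof}

\subsection{Multisum modules}
\label{sub.mod}

Let $M$ be a differential module over $K(z)$, with a basis written as a column
$\be$ of length $\mu$. Define matrices $T_n$ over $K(z)$ by
$$
\frac{\pt^n}{n!}\be=T_n(z)\be,\qquad\text{and put}\qquad
T(z,u)=\sum_{n\ge0}T_n(z)u^n.
$$
A {\em solution} of $M$ is a column $y$ with $y'=T_1y$, or equivalently a
horizontal map from $M$ to a space of functions. The matrix $T$ is the
fundamental solution at the generic point: $\pt_uT=T_1(z+u)T$ and $T(z,0)=I$.

\begin{definition}
$M$ is a {\em multisum module} if $n\mapsto T_n$ is a multisum function over the
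field $K(z)$.
\end{definition}

If $m=c\,\be$ for a row $c$, then $\sum_n u^n\pt^nm/n!=c(z+u)T(z,u)\be$. So by
Lemma \ref{lem.subst}, $M$ is a multisum module if and only if $\ell(\pt^nm/n!)$
is a multisum function for every $m\in M$ and every linear form $\ell$. In
particular, the basis does not matter.

\begin{lemma}
\label{lem.closure}
Multisum modules are closed under subquotients, tensor products, duals,
extensions, enlargement of $K$, and pullback by nonconstant rational functions.
\end{lemma}

\begin{proof}
Subquotients, tensor products and enlargement of $K$ are immediate. The other
cases follow from Lemma \ref{lem.subst} and three formulas. For duals, use
$$
T(z,u)^{-1}=\sum_nT_n(z+u)(-u)^n.
$$
For an extension, choose the basis so that $T_1$ is block lower triangular, with
lower left block $B(z)$. Then $T$ has diagonal blocks $T'$, $T''$ and lower left
block
$$
T''(z,u)\int_0^uT''(z,v)^{-1}B(z+v)T'(z,v)\,dv .
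$$
The pullback by $\phi$ has the matrix
$\sum_nT_n(\phi(z))(\phi(z+u)-\phi(z))^n$.
\end{proof}

\subsection{From the generic point to a singular point}
\label{sub.frob}

The next proposition is the heart of the proof. The idea of controlling a regular
singular point by the generic one comes from the $p$-adic transfer theorems of
Christol and Andr\'e; see \cite[Ch.V]{DGS}.

\begin{proposition}
\label{prop.frob}
Let $K$ be algebraically closed, and let $M$ be a multisum module over $K(z)$. If
$M$ is regular singular at $0$ with rational exponents, then the entries of every
solution $y\in K((z))^\mu$ are multisum series over $K$.
\end{proposition}

\begin{proof}
Put $\theta=z\pt_z$. After a pullback by $z\mapsto z^\rho$ the exponents are
integers. After a change of basis over $K(z)$ by shearing transformations, the
matrix $zT_1$ is regular at $0$, and its value $\sN$ there is nilpotent. It
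suffices to prove the result in this case. There is then a fundamental solution
$Y(z)z^\sN$ with $Y=\sum_{i\geq0}Y_iz^i$ and $Y_0=I$. The Laurent solutions are
the $Yv$ with $\sN v=0$. So we must show that $n\mapsto Y_n$ is a multisum
function.

Since $\binom\theta j=z^j\pt^j/j!$, we have
$\binom\theta j(Yz^\sN)=z^jT_jYz^\sN$. Every polynomial $Q$ satisfies
$Q(\theta)=\sum_j(\Delta^jQ)(0)\binom\theta j$, where $\Delta$ is the forward
difference. Applying $Q(\theta)$ to $Yz^\sN$, we obtain
$$
\Big(\sum_j(\Delta^jQ)(0)\,z^jT_j(z)\Big)Y(z)=\sum_{i\ge0}Y_i\,Q(i+\sN)\,z^i .
$$
Take $Q(x)=\binom xn^\mu$. For $0\le i<n$, the matrix $Q(i+\sN)$ is a multiple of
$\sN^\mu=0$. So the right side is $Y_nQ(n+\sN)z^n+O(z^{n+1})$. Multiplying by
$Y^{-1}=I+O(z)$ and comparing coefficients of $z^n$ gives
\begin{equation}
\label{eq.key}
Y_n=\Bigg(\sum_{0\le i\le j\le\mu n}(-1)^{j-i}\binom ji\binom in^\mu\,
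[z^{n-j}]\,T_j(z)\Bigg)\binom{n+\sN}{n}^{-\mu}.
\end{equation}
By Lemma \ref{lem.subst}, $[z^{n-j}]T_j$ is a multisum function of $(n,j)$.
Finally,
$$
\binom{n+\sN}n^{-1}=\prod_{i=1}^n\Big(I+\frac\sN i\Big)^{-1}
=\sum_{l=0}^{\mu-1}(-\sN)^l\sum_{1\le i_1\le\dots\le i_l\le n}
\frac1{i_1\cdots i_l}
$$
is a balanced multisum function of $n$.
\end{proof}

\subsection{Integration in one variable}
\label{sub.int}

Put $F=K(z)$. Let $M$ be a finite-dimensional $F(x)$-vector space with commuting
connections $\pt_z$ and $\pt_x$. We call $M$ {\em admissible} if
\begin{itemize}
\item it is a balanced multisum module for $\pt_z$ (with constants $K(x)$) and
for $\pt_x$ (with constants $F$), and
\item for $\pt_x$, it is regular singular with rational exponents at every point
of $\BP^1(\Fb)$.
\end{itemize}
Let $R=F[x,1/\delta]$ with $0\neq\delta\in F[x]$, and let $M_R$ be the $R$-span
of a basis $\be$. Assume that $M_R$ is stable under both connections. For
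$\kappa\in\{0,1\}$, put $\nabla=\pt_x+\kappa$. The kernel and cokernel of $\nabla$
on $M_R$ are de Rham cohomology groups of a connection on a curve. So they are
finite-dimensional over $F$, and $\pt_z$ makes them differential modules.

\begin{proposition}
\label{prop.int}
If $M$ is admissible, then $\ker\nabla$ and $\coker\nabla$ are multisum modules
over $K(z)$. They are balanced if $\kappa=0$. If $\kappa=1$, the kernel is zero.
\end{proposition}

\begin{proof}
Fix $m\in M_R$ and write $\pt_z^nm/n!=c_n\be$. By Lemma \ref{lem.subst},
\begin{equation}
\label{eq.star}
\text{the expansions of the $c_n$ at any point of $\BP^1(\Fb)$ form a balanced
multisum family over $F$.}
\end{equation}
Every linear form on $\ker\nabla$ is a finite combination of Laurent coefficients
of the coordinates. So \eqref{eq.star} shows that the kernel is a balanced
multisum module.

By regularity, $F((1/x))\otimes M$ contains an $F[[1/x]]$-lattice $\La$ stable
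under $x\pt_x$. Then
\begin{equation}
\label{eq.contract}
\pt_x^j\La\subset x^{-j}\La\qquad(j\ge0),
\end{equation}
so $\pt_x+1$ is injective. This proves the last assertion.

For the cokernel, let $\ell$ be an $F$-linear form on $M_R$ with
$\ell\circ\nabla=0$. We must show that $\ell(c_n\be)$ is a multisum function.
Extend scalars to $\Fb$. Let $\Sigma$ consist of $\infty$ and the zeros of
$\delta$, and let $x_p$ be the standard local parameter at $p\in\Sigma$. By
partial fractions, the sum of residues gives an exact sequence
$$
0\to R\to\bigoplus_{p\in\Sigma}\Fb((x_p))\to
\mathrm{Hom}_{\Fb}(R\,dx,\Fb)\to0 .
$$
So there are columns $\phi_p\in\Fb((x_p))^\mu$ such that
\begin{equation}
\label{eq.res}
\ell(c\,\be)=\sum_{p\in\Sigma}\Res_p(c\,\phi_p\,dx)
\qquad\text{for all rows } c\in R^\mu.
\end{equation}
Write $\pt_x\be=\sA\be$. Integrating by parts in $\ell\circ\nabla=0$ and using
the exact sequence again, we find one column $\eta\in R^\mu$ with
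$$
\pt_x\phi_p=(\sA+\kappa)\phi_p+\eta\qquad\text{for all }p\in\Sigma .
$$
In view of \eqref{eq.star} and \eqref{eq.res}, it remains to show that each
$\phi_p$ is a multisum series, balanced if $\kappa=0$.

The column $(\phi_p,1)$ solves a module with two graded pieces,
$M\otimes e^{\kappa x}$ and the trivial module. The module $e^x$ has $T=e^u$. So
Lemma \ref{lem.closure} shows that we have a multisum module, balanced if
$\kappa=0$. It is regular singular at $p$ with rational exponents, unless
$\kappa=1$ and $p=\infty$. Outside that case, Proposition \ref{prop.frob} applies
in the parameter $x_p$.

Suppose that $\kappa=1$ and $p=\infty$. The operator $\pt_x-\sA$ is the
connection of the dual of $M$, which also satisfies \eqref{eq.contract}. Hence
$$
\phi_\infty=-\sum_{j\ge0}j!\cdot\frac{(\pt_x-\sA)^j\eta}{j!},
$$
and the $j$-th summand has order at least $j-C$ at $\infty$. The fractions form a
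multisum family, by Lemmas \ref{lem.closure} and \ref{lem.subst}. So
$\phi_\infty$ is a multisum series.
\end{proof}

\subsection{Proof of Theorem \ref{thm.1}}
\label{sub.thm1}

We use three standard facts about $H^j(X,f)$ over $F=K(z)$. The first two are
formal properties of direct images of $\cD$-modules \cite{HTT}.
\begin{itemize}
\item[(G)] {\em Gysin sequence.} Let $X'\subset X$ be dense and open. Then
$H^*(X,f)$ and $H^*(X',f)$ have the same composition factors, apart from
composition factors of modules $H^i(Z,f|_Z)$ with $Z\subset X$ smooth, locally
closed and of smaller dimension.
\item[(L)] {\em Leray sequence.} Let $x\colon X\to\Spec R$ be smooth, with
$R=F[x,1/\delta]$. Let $M^j_R$ be the relative twisted de Rham cohomology, and
$\nabla$ its connection in the direction of $x$. There is an exact sequence,
compatible with $\pt_z$,
$$
0\to\coker(\nabla|M_R^{j-1})\to H^j(X,f)\to\ker(\nabla|M^j_R)\to0 .
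$$
The $M^j_R$ are free once $\Spec R$ is small enough. Adding $\kappa x$ to $f$
leaves $M_R^j$ unchanged and adds $\kappa$ to $\nabla$.
\item[(M)] {\em Monodromy theorem} \cite[Sec.14]{Ka}. The module $H^j(X,0)$ is
regular singular with rational exponents at every point of $\BP^1(\overline K)$.
(The case of arbitrary $K$ follows from that of $\BC$.)
\end{itemize}

\begin{proposition}
\label{prop.geo}
For every field $K$ and every smooth $X$ over $K(z)$, the module $H^j(X,0)$ is a
balanced multisum module.
\end{proposition}

\begin{proof}
We use induction on $\dim X$, for all $K$ at once. We may assume that $X$ is
connected. If $X=\Spec E$ with $E$ finite over $F$, let $W(z)$ be the matrix of
the conjugates of a basis of $E$. Then $T(z,u)=W(z+u)W(z)^{-1}$, and Lemma
\ref{lem.subst} applies.

Let $\dim X>0$. By (G) and Lemma \ref{lem.closure} we may shrink $X$, so we may
assume that we are in the situation of (L) with free $M_R^j$. The generic fibre
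$X_\eta$ of $x$ is a smooth variety of smaller dimension over $K(z,x)$. We view
this field once as $K(x)(z)$ and once as $K(z)(x)$. The induction hypothesis and
(M) then show that the de Rham cohomology of $X_\eta$ is admissible. Conclude by
(L), Proposition \ref{prop.int} with $\kappa=0$, and Lemma \ref{lem.closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
One direction is Proposition \ref{prop.easy}. Conversely, let $G$ be geometric.
The module that it generates is a balanced multisum module, by Proposition
\ref{prop.geo} and Lemma \ref{lem.closure}. It is regular singular at $0$ with
rational exponents, by (M). Now apply Proposition \ref{prop.frob} and Lemma
\ref{lem.single}.
\end{proof}

We record a converse to Proposition \ref{prop.geo}.

\begin{lemma}
\label{lem.conv}
Every balanced multisum module over $\Qb(z)$ is geometric.
\end{lemma}

\begin{proof}
At an ordinary point, the entries of a fundamental solution are balanced
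multisum series, by Proposition \ref{prop.frob}. They are geometric, by Lemma
\ref{lem.single} and Proposition \ref{prop.easy}. The module embeds in the direct
sum of the modules that they generate.
\end{proof}

\subsection{The monodromy of an exponential-geometric module and Theorem
\ref{thm.3}}

From now on $F=\Qb(z)$.

\begin{lemma}
\label{lem.types}
Each composition factor of an exponential-geometric module is a subquotient of a
module of one of two types:
\begin{itemize}
\item[(A)] $H^0(\Spec E,f)\otimes H^j(X,0)$, with $E$ finite over $F$ and
$f\in E$,
\item[(B)] $M_R/(\pt_x+1)M_R$, with $M$ admissible.
\end{itemize}
Every exponential-geometric module is a multisum module.
\end{lemma}

\begin{proof}
Consider $H^j(X,f)$ with $X$ connected, and use induction on $\dim X$. If $f$ is
algebraic over $F$, then $E=F[f]$ is a field, and multiplication maps the module
(A) onto $H^j(X,f)$. Otherwise take $x=f$ and shrink $X$ using (G). The de Rham
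cohomology of the generic fibre of $x$ is admissible, by Proposition
\ref{prop.geo} and (M). By (L) and the last assertion of Proposition
\ref{prop.int}, $H^j(X,f)$ is of type (B).

Modules of type (B) are multisum modules, by Proposition \ref{prop.int}. For
$H^0(\Spec E,f)$, let $f_i$ be the conjugates of $f$, and let $W$ be as in the
proof of Proposition \ref{prop.geo}. Then
$$
T(z,u)=W(z+u)\,\mathrm{diag}\big(e^{f_i(z+u)-f_i(z)}\big)\,W(z)^{-1},
$$
which is a multisum series by Lemma \ref{lem.subst}. Now use Proposition
\ref{prop.geo} and Lemma \ref{lem.closure}.
\end{proof}

To use Proposition \ref{prop.frob} we also need rational exponents. We obtain
them by deforming $e^f$ to $e^{\l f}$ and letting $\l$ tend to $0$. The lattice
that appears below is a standard tool in the study of Fourier transforms; see
\cite{Ma}.

\begin{proposition}
\label{prop.mono}
Let $N$ be exponential-geometric. There is a geometric module $N'$ such that, on
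the complement in $\BC$ of a suitable finite set, each composition factor of the
monodromy representation of $N$ occurs in that of $N'$. Consequently:
\begin{itemize}
\item[(a)] at any regular singular point of $N$, the exponents are rational,
\item[(b)] if $N$ is Fuchsian, it is geometric.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to treat the two types of Lemma \ref{lem.types}. In type (A),
replacing $f$ by $0$ does not change the monodromy. So let
$N=M_R/(\pt_x+1)M_R$.

{\em Step 1: a finitely generated module.} Let $\La$ be the $F[[1/x]]$-lattice in
$M_\infty=F((1/x))\otimes M$ spanned by the generalized eigenvectors of $x\pt_x$
with eigenvalues in $(-1,0]$. It is stable under $x\pt_x$ and $\pt_x$. It is
stable under $\pt_z$, since $\pt_z$ commutes with $x\pt_x$. Put $V=M_R\cap\La$.
The operator $\pt_x$ is locally nilpotent on $M_R/V\subset M_\infty/\La$, so
$\pt_x+1$ is bijective there. Therefore
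$$
N\cong V/(\pt_x+1)V .
$$

We claim that $V$ is finitely generated over $F[\pt_x]$. We may check this over
$\Fb$. At each zero $p$ of $\delta$, let $\La_p$ be the lattice spanned by the
generalized eigenvectors of $x_p\pt_x$ with eigenvalues in $[0,1)$. Let $V_j$ be
the set of elements of $V$ that lie in $x_p^{-j}\La_p$ for all these $p$. It is
finite-dimensional, and $\pt_xV_j\subset V_{j+1}$. The graded $\Fb[\pt_x]$-module
$\bigoplus_{j\ge1}V_j/V_{j-1}$ embeds in
$$
\bigoplus_p\bigoplus_{j\ge1}x_p^{-j}\La_p/x_p^{-j+1}\La_p .
$$
Here $\pt_x$ maps each summand bijectively onto the next one, because the
eigenvalues involved are negative. So both graded modules are finitely generated,
and the claim follows.

{\em Step 2: the special fibre is geometric.} Put $N'=V/\pt_xV$. There is an
exact sequence of $\pt_z$-modules
$$
\ker(\pt_x|M_R/V)\to N'\to M_R/\pt_xM_R .
$$
The last module is a balanced multisum module, by Proposition \ref{prop.int}. The
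first is a union of submodules of the finite-dimensional modules $x^i\La/\La$.
Linear forms on these are finite combinations of Laurent coefficients at
$\infty$, so they are balanced multisum modules by \eqref{eq.star}. By Lemmas
\ref{lem.closure} and \ref{lem.conv}, $N'$ is geometric.

{\em Step 3: isomonodromy.} Put $\l=-\pt_x$. The operator $-x\pt_x$ commutes with
$\pt_z$ and satisfies $[-x\pt_x,\l]=\l$. So it acts on the $F[\l]$-module $V$ as
a connection along $\l\pt_\l$. The annihilator of the torsion submodule is stable
under $\l\pt_\l$, so it is generated by a power of $\l$. The quotient $V'$ of $V$
by its torsion is free over $F[\l]$. Its fibre at $\l=1$ is $N$, and its fibre at
$\l=0$ is a quotient of $N'$.

Choose a basis of $V'$. Let $S\subset\BC$ be the complement of a finite set, such
that the matrices of both connections have entries in $\cO(S)[\l]$. The monodromy
of $\pt_z$ on $S$ depends holomorphically on $\l\in\BC$. By integrability, its
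character is constant for $\l\ne0$, and hence for all $\l$. So the fibres at
$\l=1$ and $\l=0$ have the same semisimplified monodromy. This proves the first
assertion.

By (M), all eigenvalues of the local monodromies of $N$ are roots of unity, which
gives (a). Simple modules over $\Qb(z)$ stay simple over $\BC(z)$, and
nonisomorphic ones stay nonisomorphic. So if $N$ is Fuchsian, the
Riemann--Hilbert correspondence shows that each composition factor of $N$ is one
of $N'$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}]
The implication (a)$\Rightarrow$(b) is \cite[Thm.2]{Ga2}, and
(b)$\Rightarrow$(c) is the theorem of Chudnovsky and Katz; see \cite[Sec.3]{An2}.
If (c) holds, then $G$ is geometric by Propositions \ref{prop.easy} and
\ref{prop.mono}(b). So (a) holds by Theorem \ref{thm.1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.2}}

Proposition \ref{prop.frob} does not apply when $0$ is an irregular singularity.
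We remove this difficulty by the Borel transform. For $\a\in\Qb$ not a negative
integer, put
$$
\cB\Big(\sum_{n\ge0}a_nz^{n+\a}\Big)
=\sum_{n\ge0}\frac{\Gamma(\a+1)}{\Gamma(n+\a+1)}\,a_nz^{n+\a}.
$$

\begin{lemma}
\label{lem.borel}
Let $0\ne G\in z^\a\Qb[[z]]$ be exponential-geometric.
\begin{itemize}
\item[(a)] $\cB G$ is exponential-geometric.
\item[(b)] For large $p$, the series $\cB^pG$ is annihilated by an operator
$L=\theta^\mu+\sum_{j<\mu}c_j(z)\theta^j$ with $c_j\in\Qb[z]$. In particular, the
module that it generates is regular singular at $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The series $g=x^{-1}G(1/x)$ generates an exponential-geometric module
$N\subset x^{-\a}\Qb((1/x))$. Define $b\colon N\to\zeta^\a\Qb((\zeta))$ termwise
by
$$
b(x^{-n-\a-1})=\frac{\Gamma(\a+1)}{\Gamma(n+\a+1)}\,\zeta^{n+\a}\qquad(n\in\BZ).
$$
Then $b(xh)=\pt_\zeta b(h)$, $b(\pt_xh)=-\zeta b(h)$ and $b(g)=(\cB G)(\zeta)$.
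So $b$ induces a horizontal map on
$$
\widehat N=\coker\big(\pt_x+\zeta\ \big|\ N\otimes_{\Qb}\Qb(\zeta)\big),
\qquad\text{with connection }\pt_\zeta+x .
$$
It suffices to show that $\widehat N$ is a union of finite-dimensional
exponential-geometric modules over $\Qb(\zeta)$. This property is preserved by
subquotients and extensions. The functor $N\mapsto\widehat N$ is exact, since it
is a localization of $\Qb[\pt_x]$-modules. So we may assume that $N=H^j(X,f)$.

Spread $(X,f)$ out to a smooth family $X_R$ over $R=\Qb[x,1/\delta]$, with
relative cohomology $N_R$. Then $\widehat N$ is the direct limit over $\delta$ of
the cokernels of $\pt_x+\zeta$ on $N_R\otimes\Qb(\zeta)$. By (L) over the field
$\Qb(\zeta)$, each cokernel is a submodule of
$H^{j+1}(X_R\otimes\Qb(\zeta),f+x\zeta)$.

(b) Let $\sum_{i=0}^rP_i(\theta)z^i$ annihilate $G$, with $P_0\ne0$. The operator
$\cB$ commutes with $\theta$, and
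$\theta(\theta-1)\cdots(\theta-i+1)\cB z^i=z^i\cB$. Applying
$(\theta(\theta-1)\cdots(\theta-r+1))^p\cB^p$ to the equation for $G$, we find
that $\cB^pG$ is annihilated by
$$
\sum_{i=0}^rP_i(\theta)\big((\theta-i)\cdots(\theta-r+1)\big)^pz^i .
$$
The $i$-th summand has order $\deg P_i+p(r-i)$. For large $p$, this is strictly
largest at $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
One direction is Proposition \ref{prop.easy}. Conversely, let $G\neq0$ be
exponential-geometric. By Lemma \ref{lem.borel} with $\a=0$, for large $p$ the
series $\sum a_nz^n/n!^p$ generates an exponential-geometric module that is
regular singular at $0$. It is a multisum module by Lemma \ref{lem.types}, and
its exponents at $0$ are rational by Proposition \ref{prop.mono}(a). By
Proposition \ref{prop.frob}, $a_n/n!^p$ is a multisum function. Multiply by
$n!^p$ and apply Lemma \ref{lem.single}.
\end{proof}

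\subsection{Proof of Theorem \ref{thm.4}}

(a) Each formal exponent occurs, modulo $\BQ$, in a nonzero solution
$e^{q(1/t)}t^\a\phi(t)$ without logarithms. Suppose that $\a\notin\BQ$. The module
of $G$ is exponential-geometric. It stays so after pullback to the variable $t$,
and after twisting by $e^{-q(1/t)}$, which only changes the functions $f$. Hence
$t^\a\phi(t)$ is exponential-geometric. By Lemma \ref{lem.borel}, some
$\cB^p(t^\a\phi)$ generates an exponential-geometric module that is regular
singular at $0$ and has an exponent in $\a+\BZ$. This contradicts Proposition
\ref{prop.mono}(a).

(b) Replacing $a_n$ by $a_n/n!^p$ changes only the numbers $s$. So we may assume
that $G\neq0$ is annihilated by an operator $L$ as in Lemma \ref{lem.borel}(b).
Let $\cD=\Qb[z^{\pm1}]\langle\theta\rangle$ and $\cG=\cD G$. On coefficients,
$\theta$ acts as multiplication by $n$ and $z$ as the backward shift. So the
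minimal recursion corresponds to the difference module
$\Qb(\theta)\otimes_{\Qb[\theta]}\cG$. Its formal solutions are determined by
$\Qb((1/\theta))\otimes_{\Qb[\theta]}\cG$.

We compute this by the stationary phase formula for the Mellin transform
\cite{GL,GS}, whose proof is short in our case. Let $\cH$ be a subquotient of
$\cD/\cD L$. It is free of finite rank over $\Qb[z^{\pm1}]$. Let $I(\cH)$ be the
purely irregular summand of $\Qb((1/z))\otimes\cH$. By the Levelt--Turrittin
theorem, its composition factors have the form
\begin{equation}
\label{eq.factor}
\Qb((1/t))\,g,\qquad z=t^\rho,\qquad
t\pt_tg=(\b+q_1t+\dots+q_dt^d)g,\qquad d\ge1,\ q_d\ne0 .
\end{equation}
On such a factor, $\theta=t\pt_t/\rho$ raises the degree in $t$ by exactly $d$.
So $I(\cH)$ is a vector space over $\Qb((1/\theta))$. Its dimension is the sum of
the numbers $d$, which is the irregularity of $\cH$ at $\infty$. The natural map
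$$
\Qb((1/\theta))\otimes_{\Qb[\theta]}\cH\to I(\cH)
$$
has dense image, so it is onto. For $\cH=\cD/\cD L$ it is bijective, because both
sides have dimension $\max_j\deg c_j$. Both sides are exact functors of $\cH$, so
it is bijective for the quotient $\cG$ as well.

It remains to find the exponents of the difference module \eqref{eq.factor},
where $\b\in\BQ$ by part (a). Its formal solutions are the $v(\rho n)$, where
$$
(m-\b)\,v(m)=q_1v(m-1)+\dots+q_dv(m-d).
$$
This recursion has a single slope, and $d$ distinct characteristic roots
$\l_i$ with $\l_i^d=q_d$. The substitutions $m^{1/d}\mapsto\omega m^{1/d}$, with
$\omega^d=1$, permute the corresponding ratios $v(m)/v(m-1)$ transitively. So
there is a basis
$$
v_i(m)=m!^{-1/d}\,\l_i^m\,e^{q(\omega_im^{1/d})}\,m^\a\,(1+O(m^{-1/d})),
\qquad i=1,\dots,d,
$$
where $\omega_i$ runs over the $d$-th roots of unity, $q(0)=0$, $\deg q<d$, and
$\a$ does not depend on $i$. The exponentials cancel in the determinant
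$W(m)=\det(v_i(m-j+1))_{1\le i,j\le d}$. By Vandermonde's formula, its leading
term is a nonzero constant times
$$
m!^{-1}(\l_1\cdots\l_d)^m\,m^{d\a+(d-1)/2}.
$$
On the other hand, the recursion gives $W(m)/W(m-1)=\pm q_d/(m-\b)$. Comparing
the two, we get $d\a+(d-1)/2=\b$. So $\a\in\BQ$. By Stirling's formula, the
substitution $m=\rho n$ changes the exponent by a rational number. \qed

\begin{proof}[Proof of Corollary \ref{cor.ex}]
The generating series satisfies
$$
z(2z^2-7z+2)G'+(z^2-4z-3)G+z=0 .
$$
As computed in \cite{Ga2}, the homogeneous equation has the irrational exponents
$-1\pm\frac52\sqrt{3/11}$ at $z=\frac14(7\pm\sqrt{33})$. So $G$ has no pole at
these points, and if it were rational it would be a polynomial. Running the
recursion backwards would then give $a_1=0$. Hence $G$ is not rational, and its
module has the module of the homogeneous equation as a quotient. By Theorem
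\ref{thm.4}(a), $(a_n)$ is not a multisum.
\end{proof}

\section{Further discussion}

Theorem \ref{thm.1} shows that balanced terms and algebraic geometry produce the
same $G$-functions. We have not settled \cite[Question 1]{Ga2}. By Corollary
\ref{cor.BD}, it is the integral case of the Bombieri--Dwork conjecture, which
remains open. That conjecture can now be stated without any geometry.

\begin{question}
Is the coefficient sequence of every $G$-function a balanced multisum?
\end{question}

Christol's conjecture \cite{Ch}, in the form given in \cite{BLS}, predicts that
an exponentially bounded holonomic sequence of integers is a sum of products of
binomial coefficients, with no inverses. For geometric series, Theorem
\ref{thm.1} proves the weaker statement in which inverses are allowed. Our
construction does use them: they enter through the integrals in Lemma
\ref{lem.closure} and the harmonic sums in \eqref{eq.key}.

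\begin{question}
If a balanced multisum takes integer values, can it be written without inverse
binomial coefficients?
\end{question}

By Theorem \ref{thm.1}, this is Christol's conjecture for geometric series with
integer coefficients.

Finally, our proofs introduce many summation indices. It would be interesting to
bound the least number $r$ in \eqref{eq.term} in terms of the varieties $X$ of
Definition \ref{def.geo}.

\end{document}
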